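\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\setlist[itemize]{itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Ys}{\mathbf{Y}^{+}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\triangleright}
\newcommand{\ir}[1]{{\subseteq}\mathsf{#1}}

\title{Axiomatizing elementary consequences in inclusion logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
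\maketitle

\begin{abstract}
Yang's system of natural deduction derives all first-order consequences of a
set of formulas of inclusion logic. We show that with one more rule it is
complete for a decidable class of conclusions containing, up to equivalence,
every formula that defines an elementary team property. Inclusion and
anonymity atoms belong to this class. The range is optimal: for every
non-elementary conclusion, entailment is neither compact nor recursively
enumerable. We also prove that Yang's rules alone do not suffice, and that two
further rules give completeness for arbitrary conclusions over general models.
\end{abstract}

\section{Introduction}

In this paper, we determine which conclusions of inclusion logic admit a
completeness theorem, and we give one finite system that covers all of them up
to equivalence. \emph{Inclusion logic} ($\Inc$), due to Galliani \cite{Ga12},
adds atoms $\s{x}\subseteq\s{y}$ to first-order logic. Its formulas are
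evaluated on sets of assignments, or \emph{teams} \cite{Hod}, and
$\s{x}\subseteq\s{y}$ says that each value of $\s{x}$ in the team is also a
value of $\s{y}$. Galliani and Hella \cite{GH} showed that $\Inc$ matches
positive greatest fixed-point logic, and that it expresses every union-closed
team property that is first-order definable from a predicate for the team.

No effective system satisfies
\begin{equation}\label{eq:cmp}
\Gamma\models\psi\iff\Gamma\vdash\psi
\end{equation}
for all sets $\Gamma\cup\{\psi\}$ of $\Inc$-formulas. Yang \cite{Y20} proved
this, and gave a system $\Y$ for which \eqref{eq:cmp} holds when $\psi$ is a
first-order formula. Her work builds on the corresponding results of Kontinen
and V\"a\"an\"anen \cite{KV} for dependence logic and of Hannula \cite{Han}
for independence logic. First-order formulas speak about one assignment at a
time, so the theorem does not cover conclusions such as inclusion or anonymity
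atoms. Indeed, Yang left open whether $\Y$ derives the valid entailment
$\Upsilon x,\ x\subseteq y\models\Upsilon y$, where $\Upsilon x$ says that $x$
is not constant.

A natural larger class consists of the \emph{elementary} formulas, those whose
team property is first-order definable from a predicate for the team. For
independence logic, Yang \cite{Y19} obtained \eqref{eq:cmp} for elementary
$\psi$ by a non-effective rule of reductio for the weak classical negation.
Kontinen and Yang \cite{KY} axiomatized a logic in which all formulas,
including the premises, are elementary. They also gave an effective system for
a class of downward closed elementary conclusions in an enrichment of
dependence logic. The method of reductio is not available within $\Inc$:
already the weak negation of $\Upsilon x$ fails to be closed under unions, and
so is not expressible.

We call a formula \emph{anchored} if it is built from first-order formulas and
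inclusion atoms by $\wedge,\exists,\forall$, and no quantifier binds a
variable on the right side of an inclusion atom. Our main result
(Theorem~\ref{thm:main}) is that $\Y$ together with a single \emph{selection
rule} satisfies \eqref{eq:cmp} for arbitrary $\Gamma$ and anchored $\psi$.
Every elementary formula is equivalent to an anchored one. For each
non-elementary $\psi$, on the other hand, entailment of $\psi$ is not compact,
and the formulas entailing $\psi$ are not recursively enumerable
(Theorem~\ref{thm:char}). Some new rule is necessary, as we answer Yang's
question negatively (Theorem~\ref{thm:under}).

The words ``up to equivalence'' cannot be dropped for any effective system,
because valid sentences are elementary and are not recursively enumerable. We
prove two substitutes that apply to all formulas as they stand. With two more
rules the system is complete for all conclusions over general models
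(Theorem~\ref{thm:general}). Under the standard semantics, the same system is
complete for finite sets of premises once the valid sentences are given as
axioms (Corollary~\ref{cor:rel}).

Several ideas are borrowed. Reading a positive occurrence of a predicate as an
inclusion atom goes back to the myopic formulas of \cite{GH}, and related
restrictions on inclusion atoms appear in Hoelzel and Wilke \cite{HW}. Our
finite approximations take the place of those in \cite{KV,Y20}, and we treat
them as in the boundedness theorem of Barwise and Moschovakis \cite{BM}.
General models for team semantics are due to Galliani \cite{Ga13}, who gave a
complete calculus for independence logic over them. Naming a team by a new
relation symbol in a derivation is an idea of Kontinen \cite{Kon}. The main
new step is a simulation of classical reasoning about a positive predicate
within $\Inc$, with no additional symbols (Lemma~\ref{lem:sim}).

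Section~2 fixes notation. Section~3 introduces anchored formulas, and
Section~4 contains the model-theoretic arguments about approximations. The
deduction system is presented in Section~5 and proved complete in Section~6.
Section~7 treats general models. In Section~8 we apply the results to
anonymity atoms and show that $\Y$ is too weak for them.

\section{Preliminaries}

This section collects the basic notions. We fix a countably infinite set of
variables and a signature $\LL$ with equality. As in \cite{Y20}, models have
at least two elements. The letters $\alpha,\beta,\gamma,\delta,\sigma$ denote
first-order formulas, built from atomic formulas and $\bot$ by
$\neg,\wedge,\vee,\exists,\forall$, and $\top$ is $\neg\bot$. Sans-serif
letters denote finite tuples, and $\s{x}=\s{y}$ is the conjunction of the
componentwise equations. The formulas of $\Inc$ are
\[
\phi::=\alpha\mid\s{x}\subseteq\s{y}\mid\phi\wedge\phi\mid\phi\vee\phi
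\mid\exists x\phi\mid\forall x\phi ,
\]
where $\s{x},\s{y}$ are tuples of variables of equal length. Bound variables
are renamed whenever a clash would arise.

A team $X$ of a model $M$ is a set of assignments with a common domain. Put
$X[\s{t}]=\{s(\s{t})\mid s\in X\}$. For $F:X\to\wp(M)\setminus\{\emptyset\}$
let $X(F/x)=\{s(a/x)\mid s\in X,\ a\in F(s)\}$, and write $X(M/x)$ if $F$ is
constantly $M$. We use the lax semantics:
\begin{itemize}
\item $M\models_X\alpha$ iff $M\models_s\alpha$ for all $s\in X$;
\item $M\models_X\s{x}\subseteq\s{y}$ iff $X[\s{x}]\subseteq X[\s{y}]$;
\item $M\models_X\phi\wedge\psi$ iff $M\models_X\phi$ and $M\models_X\psi$;
\item $M\models_X\phi\vee\psi$ iff $X=Y\cup Z$ with $M\models_Y\phi$ and
$M\models_Z\psi$;
\item $M\models_X\exists x\phi$ iff $M\models_{X(F/x)}\phi$ for some $F$;
\item $M\models_X\forall x\phi$ iff $M\models_{X(M/x)}\phi$.
\end{itemize}
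Entailment $\models$ and equivalence $\equiv$ refer to all models and teams.
Every formula holds in the empty team, is preserved under unions of teams, and
is \emph{local}, meaning that only its free variables matter \cite{Ga12}.

\begin{definition}
Let $\s{z}$ be a nonempty tuple of distinct variables that includes the free
variables of $\psi$. We call $\psi$ \emph{elementary} if there is a
first-order sentence $\beta$, with a new relation symbol $R$, such that
$M\models_X\psi$ iff $(M,X[\s{z}])\models\beta$. We call $\psi$ \emph{compact}
if whenever $\Gamma\models\psi$, some finite subset of $\Gamma$ entails
$\psi$.
\end{definition}

We need the usual second-order translation in explicit form. Let $\s{z}$
include the free variables of $\phi$. For each occurrence $\chi$ of a
subformula, let $\s{z}_\chi$ be $\s{z}$ followed by the variables quantified
above $\chi$, and let $S_\chi$ be a new relation symbol, thought of as a team
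over $\s{z}_\chi$. Maximal first-order subformulas are not decomposed. The
first-order sentence $\tau_\phi$ says:
\begin{itemize}
\item $S_\chi$ satisfies $\chi$, if $\chi$ is first-order or an inclusion
atom;
\item $S_\chi=S_{\chi_1}=S_{\chi_2}$ if $\chi=\chi_1\wedge\chi_2$, and
$S_\chi=S_{\chi_1}\cup S_{\chi_2}$ if $\chi=\chi_1\vee\chi_2$;
\item $S_\chi$ is the projection of $S_{\chi_1}$ if $\chi=\exists x\chi_1$,
and $S_{\chi_1}=S_\chi\times M$ if $\chi=\forall x\chi_1$.
\end{itemize}
Then $M\models_X\phi$ iff $\tau_\phi$ has a solution in $M$ with
$S_\phi=X[\s{z}]$. A componentwise union of solutions is again a solution.

The next lemma is the compactness argument of \cite{KY}; see also \cite{PQ}.

\begin{lemma}\label{lem:compact}
Every elementary formula is compact.
\end{lemma}
\begin{proof}
List the variables as $v_1,v_2,\dots$ and take new $n$-ary symbols $R_n$. Let
the first-order theory $T(\Gamma)$ say that each $R_n$ is the projection of
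$R_{n+1}$. For each $\phi\in\Gamma$ let it also contain $\tau_\phi$, written
with its own symbols and with $S_\phi=R_n$ for a large enough $n$. In a model
of $T(\Gamma)$ put $X=\{s\mid s(v_1\dots v_n)\in R_n\text{ for all }n\}$.
Every tuple in $R_n$ extends step by step to a member of $X$. So
$X[v_1\dots v_n]=R_n$, and $X$ satisfies $\Gamma$. Conversely, a team
satisfying $\Gamma$, extended by constant values to all variables, gives a
model of $T(\Gamma)$. Thus for elementary $\psi$ we have $\Gamma\models\psi$
iff $T(\Gamma)$ entails a fixed first-order sentence, and first-order
compactness applies.
\end{proof}

\section{Anchored formulas and normal form}

In this section, we define our class of conclusions and relate it to
first-order formulas with a positive predicate.

\begin{definition}
A formula is \emph{anchored} if it is built from first-order formulas and
inclusion atoms by $\wedge,\exists,\forall$, and every occurrence of a
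variable on the right side of an inclusion atom is free. An \emph{anchor} for
it is a nonempty tuple $\s{z}$ of distinct variables, none of them quantified
in the formula, that includes all variables on these right sides.
\end{definition}

We write $A,B$ for anchored formulas. Examples are the first-order formulas,
the inclusion atoms, and the anonymity atoms
$\s{x}\Upsilon\s{y}:=\exists\s{v}(\s{xv}\subseteq\s{xy}\wedge\s{v}\neq\s{y})$.

Fix $\s{z}$ and a new $|\s{z}|$-ary symbol $R$. The \emph{positive} formulas
are the first-order formulas built by $\wedge,\vee,\exists,\forall$ from atoms
$R\s{t}$ and from \emph{basic} formulas, that is, $\bot$, atomic
$\LL$-formulas and negations of $\LL$-formulas. They include all first-order
$\LL$-formulas, and they are monotone in $R$. We denote them by
$\theta,\eta,\xi$. If $A$ has anchor $\s{z}$, let $A^R$ be the positive
formula obtained by replacing each atom $\s{a}\subseteq\s{b}$ with
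$\exists\s{u}(R\s{u}\wedge\s{a}=\s{b}(\s{u}/\s{z}))$, where $\s{u}$ is fresh.

\begin{lemma}\label{lem:AR}
$M\models_XA$ iff $(M,X[\s{z}])\models_sA^R$ for all $s\in X$.
\end{lemma}
\begin{proof}
We use induction on $A$. The base cases and conjunction are immediate. The
quantifiers of $A$ do not change $X[\s{z}]$, which gives the case of $\forall$
and one direction for $\exists vB$. For the other direction take
$F(s)=\{a\mid(M,X[\s{z}])\models_{s(a/v)}B^R\}$.
\end{proof}

The converse translation has to avoid disjunction, since splitting a team may
lose values of $\s{z}$. We therefore carry along a first-order $\LL$-formula
$\gamma$, the \emph{guard}, which marks the assignments under consideration.

\begin{definition}
Let $\theta$ be positive, and suppose that no variable of $\s{z}$ occurs in
$\gamma$ or $\theta$. The anchored $\LL$-formula $\gamma\g\theta$ is defined
by
\begin{align*}
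\gamma\g\alpha&:=\gamma\to\alpha\quad\text{for basic }\alpha,\\
\gamma\g R\s{t}&:=\exists\s{u}\big(\s{u}\subseteq\s{z}\wedge
   (\gamma\to\s{u}=\s{t})\big),\\
\gamma\g(\theta\wedge\eta)&:=(\gamma\g\theta)\wedge(\gamma\g\eta),\\
\gamma\g(\theta\vee\eta)&:=\exists pq\big(((\gamma\wedge p=q)\g\theta)\wedge
   ((\gamma\wedge p\neq q)\g\eta)\big),\\
\gamma\g Qv\theta&:=Qv(\gamma\g\theta)\quad\text{for }Q\in\{\exists,\forall\}.
\end{align*}
Here $\s{u},p,q$ are fresh, and $v$ is renamed so as not to occur in $\gamma$.
If the free variables of $\theta$ lie in a disjoint copy $\s{x}$ of $\s{z}$,
put $\theta^+:=\exists\s{x}(\s{x}=\s{z}\wedge(\top\g\theta))$.
\end{definition}

By induction on $\theta$, the formula $(\gamma\g\theta)^R$ is equivalent to
$\gamma\to\theta$ whenever $R$ is nonempty. So Lemma~\ref{lem:AR} gives
\begin{equation}\label{eq:plus}
M\models_X\theta^+\iff(M,X[\s{z}])\models\forall\s{x}(R\s{x}\to\theta).
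\end{equation}
If $R$ does not occur in $\theta$, then $\gamma\g\theta$ is a first-order
formula equivalent to $\gamma\to\theta$.

Yang's normal form \cite[\S3]{Y20} is $\exists\s{w}\forall y\,\chi$, where
$\chi$ is a conjunction of inclusion atoms and a first-order formula, and $y$
is not on the right side of any of the atoms. In our terms it says the
following.

\begin{theorem}[\cite{Y20}]\label{thm:nf}
Every $\Inc$-formula is equivalent to a formula $\exists\s{w}A$ with $A$
anchored.
\end{theorem}

\section{Approximations}

Here we use finite approximations twice: to reduce entailment between anchored
formulas to entailment between positive formulas, and to show that no larger
class of conclusions can be axiomatized.

Write $\xi[\theta/R]$ for the result of replacing each atom $R\s{t}$ in $\xi$
by $\theta(\s{t}/\s{x})$. The \emph{approximations} of a positive formula
$\theta(\s{x})$ are the positive formulas
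\[
\theta_0:=R\s{x},\qquad\theta_{n+1}:=R\s{x}\wedge\theta[\theta_n/R].
\]

\begin{lemma}\label{lem:approx}
Let $A,B$ have anchor $\s{z}$ and no other free variables. Put
$\theta=A^R(\s{x}/\s{z})$ and $\eta=B^R(\s{x}/\s{z})$. If $A\models B$, then
$\theta_n$ implies $\eta$ in first-order logic for some $n$.
\end{lemma}
\begin{proof}
By monotonicity, $\theta_{n+1}$ implies $\theta_n$. So if the conclusion
fails, there are an $\omega$-saturated model $(M,P_0)$ and a tuple $\s{a}$
satisfying $\neg\eta$ and all the $\theta_n$. Let $P_n$ be the relation
defined by $\theta_n$, and let $P=\bigcap_nP_n$. For every positive $\xi$ and
all parameters $\s{b}$,
\[
(M,P_n)\models\xi(\s{b})\text{ for all }n\quad\Longrightarrow\quad
(M,P)\models\xi(\s{b}).
\]
This follows by induction on $\xi$. For a disjunction, one disjunct holds for
infinitely many $n$, and hence for all $n$. For $\exists v\xi'$, the formulas
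$\xi'[\theta_n/R](\s{b},v)$ are finitely satisfiable, so saturation supplies a
common witness. The other cases are immediate.

Each tuple in $P$ satisfies $\theta$ in every $(M,P_n)$, and therefore in
$(M,P)$. By Lemma~\ref{lem:AR} the team $X$ with $X[\s{z}]=P$ satisfies $A$,
and hence $B$. As $\s{a}\in P$, we get $(M,P)\models\eta(\s{a})$. Monotonicity
gives $(M,P_0)\models\eta(\s{a})$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:limit}
Suppose that $\psi$ is not equivalent to an anchored formula. Then
\begin{enumerate}
\item $\psi$ is not compact, even for premises in the signature of $\psi$;
\item over a finite extension of that signature, the set
$\{\phi\mid\phi\models\psi\}$ is not recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\s{z}$ be nonempty and include the free variables of $\psi$. Write
$\psi\equiv\exists\s{w}B$ by Theorem~\ref{thm:nf}, and let $k=|\s{zw}|$. Using
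the anchor $\s{zw}$ and a $k$-ary symbol $S$, put
$\theta=B^S(\s{xy}/\s{zw})$. Given $M$ and $X$, put $P=X[\s{z}]$ and define a
monotone operator on subsets of $M^k$ by
\[
\Phi(W)=\{\s{ab}\mid\s{a}\in P\text{ and }(M,W)\models\theta(\s{ab})\}.
\]
Say that $W$ \emph{covers} $P$ if each $\s{a}\in P$ extends to a tuple in $W$.
By Lemma~\ref{lem:AR},
\begin{equation}\label{eq:post}
M\models_X\psi\iff\text{some }W\text{ with }W\subseteq\Phi(W)\text{ covers }P.
\end{equation}
Let $W_0=M^k$ and $W_{n+1}=\Phi(W_n)$. These sets decrease, and each is
uniformly defined in $(M,P)$ by a positive formula. By \eqref{eq:plus}, some
anchored formula $\psi_n$ expresses that $W_n$ covers $P$. We have
$\psi\models\psi_n$ by \eqref{eq:post}, and $\psi_{n+1}\models\psi_n$.

By hypothesis, for each $m$ there are $M,X$ satisfying $\psi_m$ but not
$\psi$. For these, $W_0\supsetneq\dots\supsetneq W_{m+1}$, since otherwise
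$W_m$ would be a witness in \eqref{eq:post}. Hence $|M|^k>m$. Taking $m$
large, we obtain:
\begin{equation}\label{eq:large}
\text{for each $n$ there are $M,X$ with $|M|>n$, $M\models_X\psi_n$ and
$M\not\models_X\psi$.}
\end{equation}

(i) Take disjoint fresh copies $\s{x}_j\s{y}_j$ of $\s{zw}$ for $j<\omega$.
Obtain $B_j$ from $B$ by replacing $\s{zw}$ with $\s{x}_{j+1}\s{y}_{j+1}$ on
the right sides of inclusion atoms, and with $\s{x}_j\s{y}_j$ elsewhere. Let
\[
\Gamma=\{\s{z}\subseteq\s{x}_0\}\cup
\{\s{x}_j\subseteq\s{z}\wedge B_j\mid j<\omega\}.
\]
By Lemma~\ref{lem:AR}, $\Gamma$ says of the sets $V_j=X[\s{x}_j\s{y}_j]$ that
$V_0$ covers $P$ and that $V_j\subseteq\Phi(V_{j+1})$ for all $j$. Then
$\bigcup_jV_j$ is a witness in \eqref{eq:post}, so $\Gamma\models\psi$. Given
$n$, take $M,X$ from \eqref{eq:large}. The sets $P,W_0,\dots,W_n$ are
nonempty. Consider the product team in which $\s{z}$ ranges over $P$ and
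$\s{x}_j\s{y}_j$ ranges over $W_{n-j}$, for $j\le n$. It satisfies
$\s{z}\subseteq\s{x}_0$ and the members of $\Gamma$ with $j<n$, but not
$\psi$.

(ii) By Trakhtenbrot's theorem \cite{Tra}, the sentences $\sigma$ in one
binary symbol $E$ that have no finite model are not recursively enumerable.
Add $E$, a unary $U$, a binary $<$ and a $(k+1)$-ary $T$ to the signature. Let
$\lambda_\sigma$ say that $<$ linearly orders $U$ with a least element, that
every non-greatest element of $U$ has an immediate successor, and that
$\sigma$ holds relativized to $U$. Write $T_i=\{\s{ab}\mid Ti\s{ab}\}$. The
statement
\begin{quote}
``$\s{x}$ extends to a tuple in $T_i$ for the least $i\in U$, and
$T_i\subseteq\Phi(T_j)$ whenever $j$ is the immediate successor of $i$''
\end{quote}
is expressed by a formula $\xi(\s{x})$ that is positive in the symbol $R$
for $P$. Put $\phi_\sigma=\lambda_\sigma\wedge\xi^+$.

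Suppose that $\sigma$ has no finite model and that a nonempty team satisfies
$\phi_\sigma$. Then $U$ has an initial segment $i_0<i_1<\cdots$ of type
$\omega$, and $\bigcup_jT_{i_j}$ is a witness in \eqref{eq:post}. So
$\phi_\sigma\models\psi$. Suppose instead that $\sigma$ has a model with $n+1$
elements. Take $M,X$ from \eqref{eq:large}, copy that model onto a subset
$U=\{i_0<\dots<i_n\}$ of $M$, and put $T_{i_j}=W_{n-j}$. In this expansion $X$
satisfies $\phi_\sigma$ but not $\psi$. Thus $\phi_\sigma\models\psi$ iff
$\sigma$ has no finite model, and $\phi_\sigma$ is computable from $\sigma$.
\end{proof}

\section{A system of natural deduction}

In this section, we present the system and derive some rules for the formulas
$\gamma\g\theta$. We first list the rules of $\Y$ \cite[\S5]{Y20}, making
explicit the conditions on variables that their soundness proofs presuppose. A
slash separates premises from conclusion, and $/\!/$ marks a rule that may be
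used in both directions.
\begin{itemize}
\item The usual rules $=\s{I}$, $=\s{Sub}$, $\wedge\s{I}$, $\wedge\s{E}$,
$\vee\s{I}$, $\exists\s{I}$, $\exists\s{E}$ and $\forall\s{I}$, and the rule
$\neg\s{E}$: $\alpha,\neg\alpha\,/\,\phi$.
\item The usual rules $\neg\s{I}$ and $\s{RAA}$ for first-order formulas, and
$\vee\s{E}$ for all formulas. In these three, the assumptions left open in the
discharging subderivations must be first-order.
\item $\forall\s{E}$: $\forall x\alpha\,/\,\alpha(t/x)$.\quad
$\forall\s{E}_0$: $\forall x\phi\,/\,\phi$, if $x$ is not free in $\phi$.
\item $\forall\s{Sub}$: from $\forall x\phi$ and a derivation of $\psi$ from
$\Delta,\phi(y/x)$, infer $\forall y\psi$ and discharge $\phi(y/x)$, if $y$ is
not free in $\Delta$ or $\forall x\phi$.
\item $\forall\s{Exc}$: $\forall x\forall y\phi\,/\,\forall y\forall x\phi$.
\quad $\forall_\wedge\s{Ext}$:
$\forall x\phi,\forall x\psi\,/\,\forall x(\phi\wedge\psi)$.
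\item $\forall_\vee\s{Ext}$: $\forall x\phi\vee\psi\ /\!/\ \exists yz\forall x
((\phi\wedge y=z)\vee(\psi\wedge y\neq z))$, with $x$ not free in $\psi$ and
$y,z$ fresh.
\item $\ir{Exc}$: $\s{xyz}\subseteq\s{uvw}\,/\,\s{yxz}\subseteq\s{vuw}$.\quad
$\ir{Ctr}$: $\s{xy}\subseteq\s{uv}\,/\,\s{x}\subseteq\s{u}$.\quad
$\ir{Trs}$: $\s{x}\subseteq\s{y},\s{y}\subseteq\s{z}\,/\,\s{x}\subseteq\s{z}$.
\item $\ir{Cmp}$:
$\s{y}\subseteq\s{x},\alpha(\s{x}/\s{v})\,/\,\alpha(\s{y}/\s{v})$, where
$\s{v}$ includes the free variables of $\alpha$.
\item $\ir{Exp}$: for such $\alpha$ and fresh $\s{y}$, if
$\Delta,\s{y}\subseteq\s{x},\neg\alpha(\s{y}/\s{v})\vdash\bot$ then
$\Delta\vdash\alpha(\s{x}/\s{v})$.
\item $\ir{W}_\exists$:
$\s{x}\subseteq\s{y}\,/\,\exists w(\s{x}w\subseteq\s{y}z)$ and
$\ir{W}_\forall$: $\s{x}\subseteq\s{y}\,/\,\forall w(\s{x}z\subseteq\s{y}w)$,
with $w$ not in $\s{xy}z$.
\item $\forall\ir{Sim}$: $\forall\s{x}\phi\ /\!/\ \exists\s{x}\forall\s{y}
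(\s{zy}\subseteq\s{zx}\wedge\phi)$, where $\s{y}$ is fresh, $\s{z}$ is
disjoint from $\s{x}$, and $\s{zx}$ includes the free variables of $\phi$.
\item $\exists\ir{Ext}$: for $\s{a}_i,\s{b}_i$ taken from $\s{x}$, with
$\s{x}$ not free in $\phi$ and $p,q$ fresh,
\[
\textstyle\exists\s{x}\big(\bigwedge_i\s{a}_i\subseteq\s{b}_i\wedge\alpha\big)
\vee\phi\ \big/\ \exists\s{x}pq\big(\bigwedge_i\s{a}_ipq\subseteq\s{b}_ipq
\wedge(\alpha\leftrightarrow p=q)\wedge(\alpha\vee\phi)\big).
\]
\end{itemize}

\begin{definition}
The system $\Ys$ is $\Y$ together with the \emph{selection rule}
\[
\frac{\s{Qw}\,(\s{u}_1\subseteq\s{y}\wedge\s{u}_2\subseteq\s{y}\wedge\phi)}
{\exists\s{v}\,\s{Qw}\,\big(\s{v}\subseteq\s{y}\wedge
\big((\alpha(\s{u}_1/\s{v})\vee\alpha(\s{u}_2/\s{v}))\to\alpha\big)
\wedge\phi\big)}\ \ir{Sel}.
\]
Here $\s{Qw}$ is a possibly empty string of quantifiers, none of which binds a
free variable of $\alpha$, and $\s{v}$ consists of distinct variables not
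occurring in the premise. From now on $\vdash$ denotes derivability in $\Ys$.
\end{definition}

The rule resembles Hilbert's $\varepsilon$-axiom. Before the quantifiers
$\s{Qw}$ are evaluated, we may select a value $\s{v}$ of $\s{y}$ that
satisfies $\alpha$ if any value of $\s{y}$ does.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash\phi$, then $\Gamma\models\phi$.
\end{theorem}
\begin{proof}
The rules of $\Y$ are treated in \cite{Y20}. Let a nonempty team $X$ satisfy
the premise of $\ir{Sel}$. By locality we may assume that its domain $D$ is
disjoint from $\s{vw}$. Evaluating $\s{Qw}$ produces a team $Y$ that satisfies
the matrix. For $s\in X$ let $F(s)$ be
$\{\s{a}\in Y[\s{y}]\mid M\models_{s(\s{a}/\s{v})}\alpha\}$ if this set is
nonempty, and $Y[\s{y}]$ otherwise. Evaluate $\s{Qw}$ on $X(F/\s{v})$ by the
same choices as before, ignoring $\s{v}$. The result is
\[
Y'=\{t(\s{a}/\s{v})\mid t\in Y,\ \s{a}\in F(t{\upharpoonright}D)\}.
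\]
This team satisfies $\s{v}\subseteq\s{y}$, and it satisfies $\phi$ by
locality. If $t(\s{a}/\s{v})\in Y'$ satisfies $\alpha(\s{u}_i/\s{v})$, then
$t(\s{u}_i)\in Y[\s{y}]$ shows that $F(t{\upharpoonright}D)$ was defined by
the first case. Hence $t(\s{a}/\s{v})$ satisfies $\alpha$.
\end{proof}

We take the following facts from \cite[\S5]{Y20}. The system $\Y$ derives
$\s{x}\subseteq\s{x}$, and allows the positions of an inclusion atom to be
permuted, deleted and repeated. It allows bound variables to be renamed, and a
subformula not under a negation to be replaced by a derivable consequence.
Finally,
\begin{equation}\label{eq:nf}
\phi\vdash_{\Y}\exists\s{w}A,\quad\text{where $\exists\s{w}A$ is the normal
form of $\phi$ from Theorem~\ref{thm:nf}.}
\end{equation}

The system contains classical logic for first-order formulas, and
$\forall_\vee\s{Ext}$ applied to $\forall x\bot\vee\top$ yields
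$\exists pq(p\neq q)$. So it derives every valid entailment between
first-order formulas. Derivations can be composed despite the side conditions,
by using $\exists\s{I}$ and $\exists\s{E}$ with a vacuous quantifier. To
\emph{open} $\exists\s{x}\phi$ means to assume $\phi$, with $\s{x}$ fresh, for
a later use of $\exists\s{E}$.

\begin{proposition}\label{prop:union}
$\s{u}_1\subseteq\s{y},\ \s{u}_2\subseteq\s{y},\
\s{u}=\s{u}_1\vee\s{u}=\s{u}_2\ \vdash\ \s{u}\subseteq\s{y}$.
\end{proposition}
\begin{proof}
Apply $\ir{Sel}$ with the empty prefix, $\phi=\top$ and
$\alpha=(\s{v}=\s{u})$, and open the conclusion. We get $\s{v}\subseteq\s{y}$
and $\s{v}=\s{u}$, and $=\s{Sub}$ applies.
\end{proof}

Fix an anchor $\s{z}$. A \emph{$\s{z}$-formula} is an anchored formula in
which every inclusion atom has right side $\s{z}$, and the variables of
$\s{z}$ occur nowhere else. Each $\gamma\g\theta$ is a $\s{z}$-formula. In the
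next two lemmas, all other variables and terms are understood to avoid
$\s{z}$.

\begin{lemma}\label{lem:cmp}
\begin{enumerate}
\item If $A$ is a $\s{z}$-formula whose free variables are among the distinct
variables $\s{xz}$, then $\s{y}\subseteq\s{x},A\vdash A(\s{y}/\s{x})$.
\item $\gamma\g\forall v\theta\vdash\gamma\g\theta(t/v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use induction on $A$. The first-order case is $\ir{Cmp}$, and
conjunction is immediate. If $A$ is $\s{u}\subseteq\s{z}$, then
$\s{y}\subseteq\s{x}$ gives $\s{u}(\s{y}/\s{x})\subseteq\s{u}$, and $\ir{Trs}$
applies.

Let $A=\exists vB$. Open $A$, and open
$\exists v'(\s{y}v'\subseteq\s{x}v)$, which is given by $\ir{W}_\exists$. The
induction hypothesis yields $B(\s{y}v'/\s{x}v)$, and we apply $\exists\s{I}$.

Let $A=\forall vB$, and let $v'$ be fresh. From $\ir{W}_\forall$ and
$\forall_\wedge\s{Ext}$ we get $\forall v(\s{y}v'\subseteq\s{x}v\wedge B)$.
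The induction hypothesis, $\forall\s{Sub}$ and $\forall\s{E}_0$ yield
$B(\s{y}v'/\s{x}v)$, and we apply $\forall\s{I}$ to $v'$.

(ii) With $\s{y}=\s{x}$, the last argument derives $\gamma\g\theta(v'/v)$ for
fresh $v'$. Open $\exists v'(v'=t)$ and use $=\s{Sub}$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\theta$ be positive, and write $\theta(\s{t})$ for $\theta(\s{t}/\s{x})$.
\begin{enumerate}
\item $\neg\gamma\vdash\gamma\g\theta$.
\item $\gamma\to\bigvee_{i=1,2}(\gamma_i\wedge\s{t}=\s{t}_i),\ \
\gamma_1\g\theta(\s{t}_1),\ \ \gamma_2\g\theta(\s{t}_2)\ \vdash\
\gamma\g\theta(\s{t})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts go by induction on $\theta$. In (i), an atom $R\s{t}$ is handled by
$\s{z}\subseteq\s{z}$ and $\exists\s{I}$, and the induction steps use only
introduction rules.

In (ii), basic formulas and conjunctions are immediate. Let
$\delta=(\gamma_1\wedge\s{t}=\s{t}_1)$. To \emph{merge} $\s{c}_1,\s{c}_2$ into
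$\s{c}$ is to open the valid first-order formula
$\exists\s{c}((\delta\to\s{c}=\s{c}_1)\wedge(\neg\delta\to\s{c}=\s{c}_2))$.
Together with the first premise this gives
\begin{equation}\label{eq:merge}
\s{c}=\s{c}_1\vee\s{c}=\s{c}_2\qquad\text{and}\qquad
\textstyle\gamma\to\bigvee_{i}(\gamma_i\wedge\s{tc}=\s{t}_i\s{c}_i).
\end{equation}

Let $\theta=R\,\s{r}(\s{x})$. Opening the premises gives
$\s{u}_i\subseteq\s{z}$ and $\gamma_i\to\s{u}_i=\s{r}(\s{t}_i)$. Merge
$\s{u}_1,\s{u}_2$ into $\s{u}$. Then $\s{u}\subseteq\s{z}$ by
Proposition~\ref{prop:union}, and $\gamma\to\s{u}=\s{r}(\s{t})$ by
\eqref{eq:merge}. Apply $\exists\s{I}$.

If $\theta$ is a disjunction, open the premises with variables $p_iq_i$ and
merge these into $pq$. By \eqref{eq:merge},
$(\gamma\wedge p=q)\to\bigvee_i(\gamma_i\wedge p_i=q_i\wedge\s{t}=\s{t}_i)$,
and likewise with $p\neq q$ and $p_i\neq q_i$. Apply the induction hypothesis
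to each disjunct, and then $\wedge\s{I}$ and $\exists\s{I}$.

If $\theta=\exists v\eta$, open the premises with variables $v_1,v_2$ and
merge these into $v$. By \eqref{eq:merge} the induction hypothesis applies to
$\eta$ with the tuples $\s{t}v$ and $\s{t}_iv_i$, and we finish with
$\exists\s{I}$.

If $\theta=\forall v\eta$, instantiate both premises at one fresh variable by
Lemma~\ref{lem:cmp}(ii). Then use the induction hypothesis and $\forall\s{I}$.
\end{proof}

We often apply (ii) with two identical premises. In particular, guards can be
\emph{strengthened}: $\gamma\to\gamma',\ \gamma'\g\theta\vdash\gamma\g\theta$.

\begin{lemma}\label{lem:trans}
Let $A$ have anchor $\s{z}$, and let $\s{x}$ be a fresh copy of $\s{z}$. Under
the assumption $\s{x}=\s{z}$, the formulas $A$ and
$\top\g A^R(\s{x}/\s{z})$ are derivable from each other.
\end{lemma}
\begin{proof}
We use induction on $A$. The first-order case and conjunction are clear. The
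quantifier cases use $\exists\s{E}$, $\exists\s{I}$ and $\forall\s{Sub}$, with
$\s{x}=\s{z}$ as a side assumption. For an atom it suffices, by $=\s{Sub}$, to
show
\[
\s{a}\subseteq\s{b}\ \dashv\vdash\
\exists\s{u}\big(\s{u}\subseteq\s{z}\wedge\s{a}=\s{b}(\s{u}/\s{z})\big).
\]
From left to right, $\ir{W}_\exists$ gives
$\exists\s{u}(\s{au}\subseteq\s{bz})$. After opening, $\s{u}\subseteq\s{z}$
follows by deleting positions, and $\s{a}=\s{b}(\s{u}/\s{z})$ follows from
$\s{b}=\s{b}$ by $\ir{Cmp}$. From right to left, $\s{u}\subseteq\s{z}$ gives
$\s{b}(\s{u}/\s{z})\subseteq\s{b}$, and $=\s{Sub}$ applies.
\end{proof}

\section{The completeness theorem}

We now prove \eqref{eq:cmp} for anchored conclusions. In view of
Lemma~\ref{lem:approx}, we must simulate entailments between positive formulas
and derive the approximations. For positive formulas not containing variables
of $\s{z}$, write $\theta\le\eta$ if $\gamma\g\theta\vdash\gamma\g\eta$ for
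every guard $\gamma$. This relation is a preorder.

\begin{lemma}\label{lem:laws}
\begin{enumerate}
\item Modulo the equivalence induced by $\le$, the positive formulas form a
bounded distributive lattice under $\wedge,\vee,\bot,\top$. In it, $\neg\alpha$
is the complement of $\alpha$ for every $\LL$-formula $\alpha$.
\item $\forall v\theta\le\theta(t/v)\le\exists v\theta$.
\item Let $v$ not be free in $\xi,\eta$. If $\theta\wedge\xi\le\eta$, then
$\exists v\theta\wedge\xi\le\eta$. If $\xi\le\theta$, then
$\xi\le\forall v\theta$.
\item If $v$ is not free in $\theta$, then
$\forall v(\theta\vee\eta)\le\theta\vee\forall v\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
After opening $\exists pq(p=q\leftrightarrow\gamma)$, strengthening lets us
pass between the guards $\gamma$ and $p=q$. So it is enough to test $\le$ on
guards $p=q$ with $p,q$ fresh, and we may assume that $v$ does not occur in
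the guard. Opening $\exists pq(p=q\leftrightarrow\delta)$ and strengthening
also gives
\begin{equation}\label{eq:split}
(\gamma\wedge\delta)\g\theta,\ \ (\gamma\wedge\neg\delta)\g\eta\ \vdash\
\gamma\g(\theta\vee\eta).
\end{equation}

(i) Clearly $\wedge$ is a meet and $\top$ is greatest, and $\bot$ is least by
Lemma~\ref{lem:glue}(i). That lemma and \eqref{eq:split}, with $\delta=\top$
or $\delta=\bot$, give $\theta,\eta\le\theta\vee\eta$. Next suppose that
$\theta\wedge\xi\le\xi'$ and $\eta\wedge\xi\le\xi'$, and assume
$\gamma\g((\theta\vee\eta)\wedge\xi)$. Open the quantifiers $\exists pq$ and
strengthen the guard of $\xi$. The hypotheses give $(\gamma\wedge p=q)\g\xi'$
and $(\gamma\wedge p\neq q)\g\xi'$, so $\gamma\g\xi'$ follows by
Lemma~\ref{lem:glue}(ii). Thus $(\theta\vee\eta)\wedge\xi\le\xi'$. This shows
both that $\vee$ is a join and that the lattice is distributive. The claim
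about $\neg\alpha$ is first-order logic.

(ii) Use Lemma~\ref{lem:cmp}(ii) and $\exists\s{I}$.

(iii) Use $\exists\s{E}$ and $\forall\s{I}$.

(iv) The formula $\gamma\g\forall v(\theta\vee\eta)$ is
$\forall v\exists pq(C\wedge D)$, where $C=(\gamma\wedge p=q)\g\theta$ and
$D=(\gamma\wedge p\neq q)\g\eta$. Let $\s{a}$ list the free variables of
$\gamma$ and $\theta$, let $\s{a}'p'q'$ be fresh, and put
\[
\delta:=(\s{a}'=\s{a}\wedge p'=q').
\]
None of $v,p,q$ occurs in $\delta$. Insert two copies of
$\s{a}pq\subseteq\s{a}pq$ into the matrix, and apply $\ir{Sel}$ with prefix
$\forall v\exists pq$, selected tuple $\s{a}'p'q'$ and $\alpha=\delta$.
Opening the conclusion gives
\[
\forall v\exists pq\big(\s{a}'p'q'\subseteq\s{a}pq\wedge(p=q\to\delta)
\wedge C\wedge D\big).
\]
Reason from this matrix. Lemma~\ref{lem:cmp}(i) turns $C$ into
$(\gamma(\s{a}'/\s{a})\wedge p'=q')\g\theta(\s{a}'/\s{a})$, and
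Lemma~\ref{lem:glue}(ii) then gives $(\gamma\wedge\delta)\g\theta$. Using
$p=q\to\delta$, we strengthen the guard of $D$ to get
$(\gamma\wedge\neg\delta)\g\eta$. Neither formula contains $p$ or $q$, so by
$\exists\s{E}$ and $\forall\s{Sub}$ we obtain
\[
\forall v((\gamma\wedge\delta)\g\theta)\qquad\text{and}\qquad
\forall v((\gamma\wedge\neg\delta)\g\eta).
\]
The first quantifier is removed by $\forall\s{E}_0$, and the second formula is
$(\gamma\wedge\neg\delta)\g\forall v\eta$. Now \eqref{eq:split} gives
$\gamma\g(\theta\vee\forall v\eta)$, in which $\s{a}'p'q'$ do not occur.
\end{proof}

\begin{lemma}\label{lem:sim}
If $\theta,\eta$ are positive and $\theta$ implies $\eta$ in first-order
logic, then $\theta\le\eta$.
\end{lemma}
\begin{proof}
Obtain $\eta'$ from $\eta$ by replacing each $R\s{t}$ with
$\exists\s{u}(R\s{u}\wedge\s{u}=\s{t})$. We have
$R\s{u}\wedge\s{u}=\s{t}\le R\s{t}$ by Lemma~\ref{lem:glue}(ii), and
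$\wedge,\vee,\exists,\forall$ are monotone for $\le$ by Lemma~\ref{lem:laws}.
Hence $\eta'\le\eta$.

Let $\epsilon$ be the conjunction of $\exists pq(p\neq q)$ and the equality
axioms for the $\LL$-symbols in $\theta,\eta$. Then $\top\le\epsilon$. The
sequent $\epsilon,\theta\Rightarrow\eta'$ is valid even when $=$ is read as an
ordinary relation symbol. Indeed, given a structure satisfying $\epsilon$ and
$\theta$, take its quotient by $=$ and interpret $R$ by its image. The
quotient satisfies $\theta$ by positivity. So it satisfies $\eta$, which means
that the original structure satisfies $\eta'$.

Every valid sequent has a cut-free proof in Gentzen's classical calculus
\cite{Gen}. Take one for our sequent that avoids the variables $\s{z}$. By the
subformula property all its formulas are positive, and the negation rules are
applied only to $\LL$-formulas. We claim that $\bigwedge\Sigma\le\bigvee\Pi$
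for each sequent $\Sigma\Rightarrow\Pi$ in the proof. The axioms and the
structural and propositional rules are covered by Lemma~\ref{lem:laws}(i). The
rules $\forall$-left and $\exists$-right are covered by (ii), and
$\exists$-left by (iii). For $\forall$-right with eigenvariable $v$, from
$\bigwedge\Sigma\le\bigvee\Pi\vee\xi$ we get
\[
\textstyle\bigwedge\Sigma\le\forall v(\bigvee\Pi\vee\xi)
\le\bigvee\Pi\vee\forall v\xi
\]
by (iii) and (iv). Hence $\theta\le\epsilon\wedge\theta\le\eta'\le\eta$.
\end{proof}

\begin{lemma}\label{lem:unfold}
For every positive $\theta(\s{x})$ and every $n$, we have
$\s{x}=\s{z},\ \top\g\theta\vdash\top\g\theta_n$.
\end{lemma}
\begin{proof}
We first show, by induction on the positive formula $\xi$, that
\begin{equation}\label{eq:subst}
\s{z}\subseteq\s{x},\ \ \top\g\theta_n,\ \ \gamma\g\xi\ \vdash\
\gamma\g\xi[\theta_n/R].
\end{equation}
If $\xi=R\s{t}$, opening gives $\s{u}\subseteq\s{z}$ and
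$\gamma\to\s{u}=\s{t}$. Then $\s{u}\subseteq\s{x}$ by $\ir{Trs}$, and
Lemma~\ref{lem:cmp}(i) gives $\top\g\theta_n(\s{u}/\s{x})$. By
Lemma~\ref{lem:glue}(ii) we obtain $\gamma\g\theta_n(\s{t}/\s{x})$. Basic
formulas are unchanged. The remaining cases use the conjunction rules,
$\exists\s{E}$, $\exists\s{I}$ and $\forall\s{Sub}$, with bound variables
chosen outside $\s{xz}$.

Now $\s{x}=\s{z}$ yields both $\s{z}\subseteq\s{x}$ and $\top\g R\s{x}$. The
lemma follows by induction on $n$, using \eqref{eq:subst} with $\gamma=\top$
and $\xi=\theta$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
For every set $\Gamma$ of $\Inc$-formulas and every anchored formula $B$,
\[
\Gamma\models B\iff\Gamma\vdash B.
\]
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:sound}. Suppose that $\Gamma\models B$. By
Lemma~\ref{lem:AR} the formula $B$ is elementary, so by
Lemma~\ref{lem:compact} we may take $\Gamma$ finite. Let $\exists\s{w}A$ be
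the normal form of $\bigwedge\Gamma$, with $\s{w}$ not occurring in $B$. Then
$A\models B$. By \eqref{eq:nf} and $\exists\s{E}$ it suffices to prove
$A\vdash B$.

Choose a common anchor $\s{z}$ that includes all free variables of $A$ and
$B$, and a fresh copy $\s{x}$ of it. Let $\theta,\eta,n$ be as in
Lemma~\ref{lem:approx}. Open $\exists\s{x}(\s{x}=\s{z})$. From $A$ we derive
$\top\g\theta$ by Lemma~\ref{lem:trans}, then $\top\g\theta_n$ by
Lemma~\ref{lem:unfold}, then $\top\g\eta$ by Lemma~\ref{lem:sim}, and finally
$B$ by Lemma~\ref{lem:trans}.
\end{proof}

\begin{theorem}\label{thm:char}
The following are equivalent for an $\Inc$-formula $\psi$.
\begin{enumerate}
\item $\psi$ is elementary.
\item $\psi$ is equivalent to an anchored formula.
\item There is $\psi'\equiv\psi$ such that
$\Gamma\models\psi'\iff\Gamma\vdash\psi'$ for all $\Gamma$.
\item $\psi$ is compact.
\item Over every finite signature containing the symbols of $\psi$, the set
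$\{\phi\mid\phi\models\psi\}$ is recursively enumerable.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (ii) implies (i) by Lemma~\ref{lem:AR}, and it implies (iii) and (v) by
Theorem~\ref{thm:main}. Item (i) implies (iv) by Lemma~\ref{lem:compact}, and
(iii) implies (iv) because derivations are finite. Each of (iv) and (v)
implies (ii) by Theorem~\ref{thm:limit}.
\end{proof}

Thus, if any system with finite derivations satisfies \eqref{eq:cmp} for a
given $\psi$ and all $\Gamma$, then $\Ys$ does so for an equivalent formula.

\section{Completeness for general models}

In this section, we remove the restriction on the conclusion. Following
\cite{Ga13}, a \emph{general model} is a pair $(M,\G)$, where $\G$ is a set of
finitary relations on $M$ containing every relation that is first-order
definable, with parameters, in $M$ expanded by members of $\G$. A team $X$ is
\emph{admissible} if every $X[\s{x}]$ belongs to $\G$. For admissible teams
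with finite domain, satisfaction is defined as before, except that the teams
chosen for $\vee$ and $\exists$ must be admissible. A team with infinite
domain is first restricted to the free variables of the formula. We write
$\models_g$ for the resulting entailment.

An admissible team $X$ satisfies $\phi$ in $(M,\G)$ iff $\tau_\phi$ has a
solution in $\G$ with $S_\phi=X[\s{z}]$. In particular, satisfaction in
$(M,\G)$ implies satisfaction in $M$. Call $\phi$ \emph{absolute} if the
converse holds for all general models and admissible teams. Anchored formulas
are absolute, since the choices in the proof of Lemma~\ref{lem:AR} are
definable.

For a first-order formula $\sigma$ defining a $|\s{z}|$-ary relation without
parameters, put
\[
N(\sigma,\s{z}):=\sigma(\s{z})\wedge\forall\s{x}\exists\s{u}
\big(\s{u}\subseteq\s{z}\wedge(\sigma(\s{x})\to\s{u}=\s{x})\big).
\]
If $\s{z}$ is empty, we let this be the sentence $\sigma$. The formula is
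anchored, and a nonempty team $X$ satisfies it iff $X[\s{z}]$ is the relation
defined by $\sigma$.

\begin{definition}
The system $\HH$ is $\Ys$ together with the following two rules. Its
derivations may use new relation symbols.
\begin{itemize}
\item $\ir{Ren}$:
$\s{x}\subseteq\s{y},\ \s{y}\subseteq\s{x},\ \phi\ /\ \phi(\s{y}/\s{x})$, where
$\s{xy}$ consists of distinct variables and $\s{x}$ includes the free
variables of $\phi$.
\item $\s{Name}$: if $\Delta,N(R,\s{z})\vdash_\HH\phi$ and the symbol $R$ does
not occur in $\Delta$ or $\phi$, then $\Delta\vdash_\HH\phi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:gsound}
The system $\HH$ is sound for $\models$ and for $\models_g$. Every formula is
equivalent to its normal form in general models.
\end{lemma}
\begin{proof}
Locality, the substitution lemma and closure under finite unions hold in
general models. Their usual inductive proofs form only images, preimages and
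finite unions of the given teams, and these are admissible (compare
\cite{Ga13}). In both semantics $\ir{Ren}$ is sound by locality and
substitution, and $\s{Name}$ is sound because $R$ can be interpreted as
$X[\s{z}]$. This gives soundness for $\models$.

For $\models_g$ we use induction on derivations. A derivation with an absolute
conclusion is sound for $\models_g$ because it is sound for $\models$. This
covers all first-order conclusions and the rules $\ir{Exc}$, $\ir{Ctr}$,
$\ir{Trs}$, $\ir{W}_\exists$ and $\ir{W}_\forall$. Apart from the four rules
below, the others follow directly from the semantic clauses and the three
properties above. For these four we name the witnessing teams, which are
definable from the given ones and two parameters $a\neq b$.

For $\forall\ir{Sim}$, the witness of $\exists\s{x}$ agrees with $X(M/\s{x})$
on $\s{zx}$ in both directions. For $\ir{Sel}$, use the teams in the proof of
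Theorem~\ref{thm:sound}.

For $\forall_\vee\s{Ext}$, given a split $X=Y\cup Z$, set $z=a$, give $y$ the
value $a$ over $Y$ and the value $b$ over $Z$, and split according to $y=z$.
In the other direction, restrict the two parts to the domain of $X$.

For $\exists\ir{Ext}$, given $X=Y\cup Z$, keep the chosen values of $\s{x}$
over $Y$ and set $\s{x}=a\dots a$ over $X\setminus Y$. Set $p=a$, and set
$q=a$ or $q=b$ according as $\alpha$ holds or fails. The converse of this rule
is sound too. Given a team satisfying the matrix of its conclusion, the
assignments satisfying $\alpha$ are those with $p=q$, so they form an
admissible team satisfying each $\s{a}_i\subseteq\s{b}_i$. Restrict this team,
and the part satisfying $\phi$, to the domain of $X$.

Finally, the normal form in \cite[\S3 and \S5]{Y20} is reached by replacing
subformulas along equivalences provable in $\Y$ and along instances of
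$\exists\ir{Ext}$. We have just seen that all of these are equivalences in
general models.
\end{proof}

From here on we use Theorem~\ref{thm:main} without mention to derive any
anchored formula that the current assumptions entail.

\begin{lemma}\label{lem:ca}
For first-order $\sigma(\s{z},\s{x})$, with $\s{z}$ possibly empty,
$N(\exists\s{x}\sigma,\s{z})\vdash\exists\s{x}N(\sigma,\s{zx})$.
\end{lemma}
\begin{proof}
Applying $\forall\ir{Sim}$ to $\forall\s{u}\top$ gives
$\exists\s{u}\forall\s{y}(\s{zy}\subseteq\s{zu})$. Open it, and then open the
following first-order consequence of the premise:
\[
\exists\s{x}\big(\sigma(\s{z},\s{x})\wedge
(\sigma(\s{z},\s{u})\to\s{x}=\s{u})\big).
\]
Let a nonempty team $X$ satisfy the resulting assumptions, and suppose that
$M\models\sigma(\s{a},\s{b})$. Then $\s{a}\in X[\s{z}]$, so $s(\s{zu})=\s{ab}$
for some $s\in X$, and for this $s$ we have $s(\s{x})=\s{b}$. Thus the
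assumptions entail $N(\sigma,\s{zx})$. Derive it and apply $\exists\s{I}$.
\end{proof}

\begin{lemma}\label{lem:wit}
Let $\tau$ be obtained from $\tau_\phi$ by substituting parameter-free
first-order definitions $\sigma_\chi$ for the symbols $S_\chi$. Then
$\tau,N(\sigma_\phi,\s{z})\vdash_\HH\phi$.
\end{lemma}
\begin{proof}
We use induction on the length of $\phi$. If $\phi$ is first-order or an atom,
it is an anchored consequence of the premises. If $\phi=\chi_1\wedge\chi_2$,
derive each $N(\sigma_{\chi_i},\s{z})$ and use the induction hypothesis.

Let $\phi$ be $\exists x\chi$ or $\forall x\chi$. The premises entail
$N(\exists x\sigma_\chi,\s{z})$, so by Lemma~\ref{lem:ca} we may assume
$N(\sigma_\chi,\s{z}x)$. The induction hypothesis gives $\chi$, and hence
$\exists x\chi$. In the universal case, $\tau$ and $N(\sigma_\chi,\s{z}x)$
also entail the anchored formula $\forall y(\s{z}y\subseteq\s{z}x)$. We obtain
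$\exists x\forall y(\s{z}y\subseteq\s{z}x\wedge\chi)$, and $\forall\ir{Sim}$
gives $\forall x\chi$.

Let $\phi=\chi_1\vee\chi_2$. Take a fresh copy $\s{z}'$ of $\s{z}$ and put
\[
\rho:=\exists\s{z}'\big(\s{z}\subseteq\s{z}'\wedge\sigma_\phi(\s{z}')
\wedge\phi(\s{z}'/\s{z})\big).
\]
We claim that $\tau,\sigma_{\chi_i}(\s{z})\vdash_\HH\rho$ for $i=1,2$. From
$\exists\s{z}'\sigma_{\chi_i}(\s{z}')$, Lemma~\ref{lem:ca} gives
$\exists\s{z}'N(\sigma_{\chi_i},\s{z}')$, which we open. The induction
hypothesis and $\vee\s{I}$ give $\phi(\s{z}'/\s{z})$, and the other two
conjuncts of $\rho$ are anchored consequences. This proves the claim.

The premises of the lemma entail
$\sigma_{\chi_1}(\s{z})\vee\sigma_{\chi_2}(\s{z})$. Since $\tau$ is
first-order, $\vee\s{E}$ gives $\rho$. Open it. From $\sigma_\phi(\s{z}')$ and
$N(\sigma_\phi,\s{z})$ we derive $\s{z}'\subseteq\s{z}$, and $\ir{Ren}$ gives
$\phi$.
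\end{proof}

\begin{theorem}[Completeness for general models]\label{thm:general}
For every set $\Gamma\cup\{\psi\}$ of $\Inc$-formulas,
\[
\Gamma\models_g\psi\iff\Gamma\vdash_\HH\psi .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gsound} only the direction from left to right remains. We
first reduce to finite $\Gamma$. In a model of the theory $T(\Gamma)$ of
Lemma~\ref{lem:compact}, the relations definable with parameters form a
general model, in which the associated team is admissible and satisfies
$\Gamma$. So $\tau_\psi$ has a definable solution with $S_\psi=R_m$, for a
fixed large $m$. By first-order compactness there are a finite
$\Gamma_0\subseteq\Gamma$ and finitely many tuples of formulas such that, in
each model of $T(\Gamma_0)$, one of the tuples defines such a solution for
some parameters. If an admissible team satisfies $\Gamma_0$ in $(M,\G)$, we
can interpret all the new symbols in $\G$ so that $T(\Gamma_0)$ holds. The
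solution then lies in $\G$. Hence $\Gamma_0\models_g\psi$.

Let $\exists\s{w}A$ be the normal form of $\bigwedge\Gamma_0$, with $\s{w}$
not occurring in $\psi$. By Lemma~\ref{lem:gsound} we have $A\models_g\psi$,
and by \eqref{eq:nf} it suffices to derive $\psi$ from $A$. Let the anchor
$\s{z}$ include the free variables of both formulas, and put
$\beta=\forall\s{z}(R\s{z}\to A^R)$.

In every model of $\beta$ the team given by $R$ satisfies $A$, and $A$ is
absolute. So $\tau_\psi$ has a definable solution with $S_\psi=R$. By
compactness again, finitely many tuples $(\sigma^j_\chi)_\chi$ of formulas,
with parameter variables $\s{c}$, suffice for all models of $\beta$. Let
$\kappa_j(\s{c})$ say that the $j$-th tuple defines such a solution, and put
\[
\textstyle\sigma_\chi:=\bigvee_j\exists\s{c}\,(\kappa_j\wedge\sigma^j_\chi).
\]
Solutions are closed under unions. Hence $\beta$ implies that these
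parameter-free formulas define a solution with $S_\psi=R$.

Now $A$ and $N(R,\s{z})$ entail $\beta$, and therefore both premises of
Lemma~\ref{lem:wit} for $\psi$. Thus $A,N(R,\s{z})\vdash_\HH\psi$, and
$\s{Name}$ gives $A\vdash_\HH\psi$.
\end{proof}

For the standard semantics we obtain the exact range of $\HH$, and we see that
for finite sets of premises it lacks only the valid sentences.

\begin{corollary}\label{cor:rel}
Let $\psi$ be any $\Inc$-formula.
\begin{enumerate}
\item The equivalence $\Gamma\models\psi\iff\Gamma\vdash_\HH\psi$ holds for
all $\Gamma$ iff $\psi$ is absolute.
\item For finite $\Gamma$, we have $\Gamma\models\psi$ iff $\psi$ is derivable
from $\Gamma$ in $\HH$ with all valid sentences as additional axioms.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $\psi$ is absolute, then $\Gamma\models\psi$ implies
$\Gamma\models_g\psi$, and Theorem~\ref{thm:general} applies. Conversely, the
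equivalence makes $\psi$ compact, so $\psi\equiv B$ for some anchored $B$ by
Theorem~\ref{thm:char}. Then $B\vdash_\HH\psi$, so $B\models_g\psi$. Since $B$
is absolute, so is $\psi$.

(ii) Soundness is clear. For the converse we reduce, as above, to an anchored
premise $A\models\psi$. Let
$\beta'=\exists\s{z}R\s{z}\wedge\forall\s{z}(R\s{z}\to A^R)$. The sentence
\[
\neg\beta'\vee\exists\s{z}'\big(N(R,\s{z}')\wedge\psi(\s{z}'/\s{z})\big)
\]
is valid. From $A$ and $N(R,\s{z})$ derive $\beta'$, and then the second
disjunct by $\vee\s{E}$. After opening it we can derive
$\s{z}\subseteq\s{z}'$ and $\s{z}'\subseteq\s{z}$, so $\ir{Ren}$ gives $\psi$.
Finally, $\s{Name}$ discharges $N(R,\s{z})$.
\end{proof}

\section{Applications}

We conclude with the anonymity atoms of \cite{Vaa} and the question raised at
the end of \cite{Y20}. Since inclusion and anonymity atoms are anchored, $\Ys$
derives every valid implication among them, also in the presence of arbitrary
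further $\Inc$-premises. Write $\Upsilon x$ for
$\exists v(v\subseteq x\wedge v\neq x)$.

\begin{example}\label{ex:anon}
$\Upsilon x,\ x\subseteq y\vdash\Upsilon y$. Opening $\Upsilon x$ gives
$v\neq x$ and, by $\ir{Trs}$, $v\subseteq y$. Open the first-order consequence
$\exists w((w=x\vee w=v)\wedge w\neq y)$. Proposition~\ref{prop:union} gives
$w\subseteq y$, and $\Upsilon y$ follows by $\exists\s{I}$.
\end{example}

Yang suggested strengthening $\Y$ by the sound rule
\[
\s{Res}:\quad\phi\vee\neg\alpha,\ \alpha\vee\psi\ /\ \phi\vee\psi .
\]
In its premises, the part satisfying $\phi$ and the part satisfying $\psi$
together cover the team. So the rule is sound in general models, and $\HH$
derives it by Theorem~\ref{thm:general}. It does not, however, suffice for the
example.

\begin{theorem}\label{thm:under}
The formula $\Upsilon y$ is not derivable from $\Upsilon x$ and
$x\subseteq y$ in $\Y$, nor in $\Y+\s{Res}$.
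\end{theorem}
\begin{proof}
Let $M$ be any model with universe $\{0,1\}$. We evaluate formulas on pairs
$\mathbf X=(X_1,X_2)$ of nonempty teams with a common domain. Say that $\phi$
holds \emph{separately} if $M\models_{X_1}\phi$ and $M\models_{X_2}\phi$.
Define:
\begin{itemize}
\item $\mathbf X\Vdash\alpha$ iff $\alpha$ holds separately;
\item $\mathbf X\Vdash\s{x}\subseteq\s{y}$ iff there is a permutation $\pi$ of
$\{1,2\}$ with $X_i[\s{x}]\subseteq X_{\pi(i)}[\s{y}]$ for $i=1,2$;
\item $\mathbf X\Vdash\phi\wedge\psi$ iff $\mathbf X\Vdash\phi$ and
$\mathbf X\Vdash\psi$;
\item $\mathbf X\Vdash\phi\vee\psi$ iff $\mathbf X\Vdash\phi$, or
$\mathbf X\Vdash\psi$, or $\phi\vee\psi$ holds separately;
\item $\mathbf X\Vdash\exists x\phi$ iff $(X_1(F_1/x),X_2(F_2/x))\Vdash\phi$
for some $F_1,F_2$;
\item $\mathbf X\Vdash\forall x\phi$ iff $(X_1(M/x),X_2(M/x))\Vdash\phi$.
\end{itemize}
We read $\Vdash$ as ``forces''. On first-order formulas the last four clauses
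agree with the first. Straightforward inductions on $\phi$ give three facts.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ holds separately, then $\mathbf X\Vdash\phi$.
\item If $\mathbf X\Vdash\phi$, then $M\models_{X_1\cup X_2}\phi$.
\item If $\s{v}$ includes the free variables of $\phi$ and
$X_i[\s{t}]=Y_i[\s{v}]$ for $i=1,2$, then $\mathbf X\Vdash\phi(\s{t}/\s{v})$
iff $(Y_1,Y_2)\Vdash\phi$.
\end{enumerate}

We show, by induction on derivations in $\Y+\s{Res}$, that a pair forcing the
open assumptions forces the conclusion. If the conclusion is first-order, this
follows from (b) and ordinary soundness. The premises of $\neg\s{E}$ are never
forced together. The rules $=\s{Sub}$, $\wedge\s{I}$, $\wedge\s{E}$,
$\vee\s{I}$, $\exists\s{I}$, $\exists\s{E}$, $\forall\s{I}$,
$\forall\s{E}_0$, $\forall\s{Sub}$, $\forall\s{Exc}$ and
$\forall_\wedge\s{Ext}$ follow from the clauses and (c). The remaining rules
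fall into three groups.

\emph{Rules for atoms.} For $\ir{Exc}$, $\ir{Ctr}$ and $\ir{W}_\forall$ keep
the permutation, and for $\ir{Trs}$ compose the two permutations. For
$\ir{W}_\exists$, extend $s\in X_i$ by the value $w=s'(z)$, where
$s'\in X_{\pi(i)}$ and $s'(\s{y})=s(\s{x})$.

\emph{The rule $\forall\ir{Sim}$.} From left to right take $X_i(M/\s{x})$ and
the identity permutation. From right to left, let $(X_1',X_2')$ witness
$\exists\s{x}$, and put $Z_i=X_i[\s{z}]\times M^{|\s{x}|}$. The atom gives
\[
Z_i\subseteq X'_{\pi(i)}[\s{zx}]\subseteq Z_{\pi(i)}\qquad(i=1,2).
\]
Since $\pi^2$ is the identity, these inclusions are equalities. Thus
$X'_i[\s{zx}]=Z_i$, and (c) gives $\mathbf X\Vdash\forall\s{x}\phi$.

\emph{Rules with a disjunctive premise.} Consider $\vee\s{E}$,
$\forall_\vee\s{Ext}$ and $\exists\ir{Ext}$, and suppose first that the
disjunction in the premise holds separately. Then the whole premise holds
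separately, as do the first-order side assumptions of $\vee\s{E}$. By ordinary
soundness the conclusion holds separately, and (a) applies.

Suppose next that one disjunct is forced. For $\vee\s{E}$ use the induction
hypothesis. For $\forall_\vee\s{Ext}$ from left to right, give $y,z$ equal
constant values if $\forall x\phi$ is forced, and distinct constant values if
$\psi$ is forced. From right to left, (c) shows that $\mathbf X$ forces
$\forall x\phi$ or $\psi$. For $\exists\ir{Ext}$, if the first disjunct is
forced, keep its witnesses and set $p=q=0$. If $\phi$ is forced, set
$\s{x}=0\dots0$ and $p=0$, and set $q=0$ or $q=1$ according as $\alpha$ holds
or fails. The two sides of each atom then agree in every assignment, and
$\phi$ is still forced by (c).

For $\s{Res}$, we are done if $\phi$ or $\psi$ is forced. Otherwise both
premises hold separately, and so does the conclusion. This completes the
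induction.

Now take $X_1[xy]=\{00\}$ and $X_2[xy]=\{10,11\}$. This pair forces
$x\subseteq y$ by the identity permutation. It forces $\Upsilon x$ by the
choice $v=1-x$ and the transposition. A witness $w$ for $\Upsilon y$ must
equal $1-y$, so its sets of values in the two teams are $\{1\}$ and $\{0,1\}$.
Neither is contained in $X_1[y]=\{0\}$. Hence $\Upsilon y$ is not forced.
\end{proof}

By Example~\ref{ex:anon}, the entailment in Proposition~\ref{prop:union} is
not derivable in $\Y+\s{Res}$ either. So that system is already incomplete for
inclusion atoms as conclusions. We leave open whether the rule $\s{Name}$ can
be replaced by natural rules that use no new relation symbols.

\end{document}
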